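\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Prescribed curvature measures in hyperbolic space]{A short proof for the prescribed curvature measure problem in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J60, 35B45}

\begin{document}

\begin{abstract}
F.~Yang proved that, for $1\le k<n$, every positive $C^2$ function on $S^n$ is the density of the $(n-k)$-th curvature measure of a unique star-shaped $k$-convex hypersurface in $\mathbb H^{n+1}$. We give a short proof of this theorem. The $C^2$ estimate follows from the maximum principle for the mean curvature, and the error caused by the negative ambient curvature is removed by completing a square. The $C^0$ estimate, the $C^1$ estimate and the uniqueness all follow from one comparison lemma.
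\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the problem of finding a hypersurface in hyperbolic space $\mathbb H^{n+1}$ with a given curvature measure. We begin with the definition. Let $K\subset\mathbb H^{n+1}$ be a convex body and $\beta$ a Borel set. Consider the points outside $K$ which lie within distance $\varepsilon$ of $K$ and whose nearest point in $K$ belongs to $\beta$. By the Steiner formula of Allendoerfer \cite{All} and Kohlmann \cite{Koh}, they fill the volume
\[
\sum_{k=0}^n \mathcal C_{n-k}(K,\beta)\int_0^\varepsilon \sinh^k s\,\cosh^{n-k}s\,ds .
\]
The coefficients are the curvature measures of $K$. If $M=\partial K$ is smooth, with induced metric $g$ and principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$, then
\[
\mathcal C_{n-k}(K,\beta)=\int_{M\cap\beta}\sigma_k(\kappa)\,d\mu_g ,
\]
where $\sigma_k$ is the $k$-th elementary symmetric function.

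The last integral makes sense without convexity. We call $M$ \emph{star-shaped} if, in polar coordinates about a fixed origin, it is the image of $R_M(\theta)=(\rho(\theta),\theta)$ for a positive function $\rho\in C^2(S^n)$. We call it \emph{$k$-convex} if $\sigma_1(\kappa),\dots,\sigma_k(\kappa)$ are positive everywhere.

\medskip

{\it Question:} Let $f\in C^2(S^n)$ be positive. Is there a star-shaped $M$ with
\[
\int_{R_M(\beta)}\sigma_k(\kappa)\,d\mu_g=\int_\beta f\,d\mu_{S^n}
\]
for all Borel sets $\beta\subset S^n$?

\medskip

Write $\phi=\sinh\rho$, and let $D$ be the covariant derivative on $S^n$. The question asks for a solution of
\begin{equation}\label{main}
\sigma_k(\kappa)=\frac{f}{\phi^{n-1}\sqrt{\phi^2+|D\rho|^2}} .
\end{equation}
The right side is the support function $u$ of $M$ times a function of position. It therefore depends on the normal $\nu$, and this makes the $C^2$ estimate difficult.

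In $\mathbb R^{n+1}$ the case $k=n$ is the problem of Alexandrov \cite{Alex}. For $k<n$, convex solutions were studied by Guan-Lin-Ma \cite{GLM}, and the problem was solved for $k$-convex hypersurfaces by Guan-Li-Li \cite{GLL}. In $\mathbb H^{n+1}$, the $C^2$ estimate for $k=2$ is due to Spruck-Xiao \cite{SX}, and the general case was settled by Yang \cite{Yang}. Yang estimates the largest principal curvature. This requires the lemma of Brendle-Choi-Daskalopoulos \cite{BCD} on multiple eigenvalues, and an induction over the possible gaps among the principal curvatures. Lu \cite{Lu} isolated the inductive step as a concavity inequality for $\sigma_k$ and extended the estimate to powers of $u$. Wang \cite{BW} carried that method over to warped products.

More recently, general right sides $f(X,\nu)$ were treated for $2k\ge n$ by Yan \cite{Yan}; see also Yang \cite{Yang2}. Ren-Wang-Yin \cite{RWY} obtained the analogous estimate for Hessian equations in Euclidean domains for every $k$. These works also rest on refined concavity inequalities adapted to the largest eigenvalue.

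Our purpose is to prove Yang's theorem without these tools.

\begin{theorem}[Yang \cite{Yang}]\label{T1}
Let $n\ge2$, $1\le k\le n-1$ and $0<\alpha<1$. For every positive $f\in C^2(S^n)$, equation \eqref{main} has exactly one $k$-convex star-shaped solution $M$. It is of class $C^{3,\alpha}$, and
\[
\|\rho\|_{C^{3,\alpha}(S^n)}\le C,
\]
where $C$ depends only on $n$, $k$, $\alpha$, $\inf f$ and $\|f\|_{C^2}$.
\end{theorem}

For the $C^2$ estimate we return to the mean curvature $H=\sigma_1(\kappa)$. In $\mathbb R^{n+1}$, Guan-Li-Li \cite{GLL} work at a maximum of $H/u$. In $\mathbb H^{n+1}$ their computation acquires the negative term $-\sum_i\sigma_k^{ii}$, where $\sigma_k^{ii}=\partial\sigma_k/\partial\kappa_i$. We use instead
\[
\log H-\log(u-a)+2\cosh\rho,\qquad a=\tfrac12\min u ,
\]
whose last two terms have the form used by Spruck-Xiao \cite{SX} and Yang \cite{Yang}. The term $2\cosh\rho$ compensates for $-\sum_i\sigma_k^{ii}$, but it leaves an error of order $\sigma_k^{ii}(1+|\kappa_i|)$ in the $i$-th principal direction. If $|\kappa_i|$ is large, the shift by $a$ absorbs the error. If $|\kappa_i|$ is bounded, we absorb it into the third order terms by completing a square (Lemma \ref{square}). This is the new step. It is in the spirit of the Jacobi inequality for the trace proved by Shankar-Yuan \cite{SY} for semiconvex solutions of $\sigma_2=1$. Dividing the directions into two groups is a familiar device for Hessian equations; see Chou-Wang \cite{CW}. The test function is smooth, the principal curvatures are never ordered, and one computation covers all $2\le k\le n$.

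The lower order estimates need no differentiation of the equation. We compare a solution with geodesic spheres and with its own rotations. The latter is the spherical form of the classical translation argument for gradient bounds. The same method gives Yang's result for $k=n$, where one assumes $\inf f>1$. Apart from the structure equations of a hypersurface, we quote only the basic properties of the G\aa rding cone and standard elliptic theory.

Section 2 contains two inequalities for $\sigma_k$. The comparison lemma and the $C^0$ and $C^1$ estimates are in Section 3, and the $C^2$ estimate is in Section 4. In Section 5 we complete the proof of Theorem \ref{T1} and treat $k=n$.

\section{Preliminaries}

Let $\Gamma_k=\{\lambda\in\mathbb R^n:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}$ and $\sigma_0=1$. We write $(\lambda|i)$ and $(\lambda|ij)$ for $\lambda$ with the indicated entries removed, and put
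\[
\sigma_k^{ii}=\sigma_{k-1}(\lambda|i),\qquad \mathcal S=\sum_i\sigma_k^{ii}.
\]
Directly from the definition,
\begin{equation}\label{ident}
\sum_i\sigma_k^{ii}\lambda_i=k\sigma_k,\qquad
\sigma_{k-2}(\lambda|ij)(\lambda_j-\lambda_i)=\sigma_k^{ii}-\sigma_k^{jj}\quad(i\ne j,\ k\ge2).
\end{equation}
For a symmetric matrix $W$, the notations $\sigma_k(W)$ and $W\in\Gamma_k$ refer to its eigenvalues. Since $\sigma_k(W)$ is the sum of the principal $k\times k$ minors, for $W=\operatorname{diag}(\lambda)$, symmetric $Z$ and $k\ge2$ we have
\begin{equation}\label{taylor}
\begin{split}
\sigma_k(W+sZ)={}&\sigma_k+s\sum_p\sigma_k^{pp}Z_{pp}\\
&+\frac{s^2}{2}\sum_{p\ne q}\sigma_{k-2}(\lambda|pq)\,(Z_{pp}Z_{qq}-Z_{pq}^2)+O(s^3).
\end{split}
\end{equation}

The following facts are classical; see \cite{Gar}, \cite{CNS} and \cite{XJW}.

\begin{lemma}\label{garding}
Let $1\le k\le n$ and $\lambda\in\Gamma_k$.
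\begin{enumerate}
\item[(i)] $\Gamma_k$ is a connected component of $\{\sigma_k>0\}$. In particular $\sigma_k=0$ on $\partial\Gamma_k$.
\item[(ii)] $\sigma_k^{ii}>0$, and $\sigma_{k-2}(\lambda|ij)>0$ if $k\ge2$ and $i\ne j$.
\item[(iii)] For each $\xi\in\mathbb R^n$ there are real numbers $r_1,\dots,r_k$ such that $\sigma_k(\lambda+s\xi)=\sigma_k(\lambda)\prod_l(1+sr_l)$ for all $s$.
\item[(iv)] The symmetric matrices $W\in\Gamma_k$ form an open convex cone. On it, $\sigma_k^{1/k}$ is concave and $(\partial\sigma_k/\partial W_{ij})$ is positive definite.
\end{enumerate}
\end{lemma}

In the next two lemmas, $2\le k\le n$, $\lambda\in\Gamma_k$, $\xi\in\mathbb R^n$, and
\[
t=\frac1{\sigma_1}\sum_j\xi_j,\qquad w=\sum_j\sigma_k^{jj}\xi_j .
\]
The first lemma is the known concavity of $\log(\sigma_k/\sigma_1)$, a weak form of the inequality used in \cite{GLL}. We prove it by a standard argument for hyperbolic polynomials (cf.\ \cite{Gul}).

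\begin{lemma}\label{concave}
We have
\[
-\sum_{p\ne q}\sigma_{k-2}(\lambda|pq)\,\xi_p\xi_q\ \ge\ \sigma_k t^2-\frac{w^2}{\sigma_k}.
\]
\end{lemma}

\begin{proof}
Take $r_l$ from Lemma \ref{garding}(iii) and put $r=(\sum_l r_l^2)^{1/2}$. Then
\[
r^2=-\frac{d^2}{ds^2}\Big|_{s=0}\log\sigma_k(\lambda+s\xi)
=\frac{w^2}{\sigma_k^2}-\frac1{\sigma_k}\sum_{p\ne q}\sigma_{k-2}(\lambda|pq)\,\xi_p\xi_q .
\]
On the interval $\{s:r|s|<1\}$ we have $\sigma_k(\lambda+s\xi)>0$, so $\lambda+s\xi\in\Gamma_k$ by Lemma \ref{garding}(i). Hence $\sigma_1(\lambda+s\xi)=\sigma_1(\lambda)(1+st)$ is positive on this interval. This forces $t^2\le r^2$, which is the assertion.
\end{proof}

\begin{lemma}\label{square}
For each fixed $i$,
\[
\sum_{j\ne i}\sigma_{k-2}(\lambda|ij)\,\xi_j^2\ \ge\ \sigma_1\sigma_k^{ii}t^2-2tw-n|\lambda_i|\,\mathcal S\,t^2 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{garding}(ii) and \eqref{ident},
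\begin{align*}
0&\le\sum_{j\ne i}\sigma_{k-2}(\lambda|ij)\big(\xi_j-t(\lambda_j-\lambda_i)\big)^2\\
&=\sum_{j\ne i}\sigma_{k-2}(\lambda|ij)\xi_j^2-2t\sum_j(\sigma_k^{ii}-\sigma_k^{jj})\xi_j
+t^2\sum_j(\sigma_k^{ii}-\sigma_k^{jj})(\lambda_j-\lambda_i).
\end{align*}
In the last line, the second sum equals $\sigma_1\sigma_k^{ii}t-w$. The third sum equals
\[
\sigma_1\sigma_k^{ii}-k\sigma_k+\lambda_i(\mathcal S-n\sigma_k^{ii}),
\]
which is at most $\sigma_1\sigma_k^{ii}+n|\lambda_i|\mathcal S$ because $0<\sigma_k^{ii}\le\mathcal S$.
\end{proof}

\section{$C^0$ and $C^1$ estimates}

In polar coordinates the metric of $\mathbb H^{n+1}$ is $d\rho^2+\phi^2g_{S^n}$, with $\phi=\sinh\rho$ and $\phi'=\cosh\rho$. Let $M$ be star-shaped, with outer unit normal $\nu$ and support function $u=\langle\phi\,\partial_\rho,\nu\rangle$. We use the variable
\[
\gamma=\log\tanh\frac\rho2\in(-\infty,0),\qquad \frac{d\gamma}{d\rho}=\frac1\phi ,
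\]
and put $\omega=\sqrt{1+|D\gamma|^2}$. In an orthonormal frame on $S^n$, the standard formulas for a radial graph are
\[
u=\frac\phi\omega,\qquad g_{ij}=\phi^2(\delta_{ij}+\gamma_i\gamma_j),\qquad
h_{ij}=\frac\phi\omega\big(\phi'(\delta_{ij}+\gamma_i\gamma_j)-\gamma_{ij}\big),
\]
where $h$ is the second fundamental form. Thus $d\mu_g=\phi^n\omega\,d\mu_{S^n}$, and the principal curvatures are the eigenvalues of $B/(\phi\omega)$, where
\begin{equation}\label{B}
B=\phi' I-G\,(D^2\gamma)\,G,\qquad G=(I+D\gamma\otimes D\gamma)^{-1/2}.
\end{equation}
Equation \eqref{main} takes the form
\begin{equation}\label{eqgamma}
\mathcal M[\gamma]:=\phi^{n-k}\omega^{1-k}\sigma_k(B)=f .
\end{equation}
We call a negative function $\gamma\in C^2(S^n)$ \emph{admissible} if $B\in\Gamma_k$ everywhere, that is, if $M$ is $k$-convex.

\begin{lemma}\label{compare}
Let $1\le k\le n$, and let $\gamma,\tilde\gamma$ be admissible. If $\gamma-\tilde\gamma$ attains a positive maximum $m$ at $x_0$, then
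\[
\mathcal M[\gamma](x_0)>e^{(n-k)m}\,\mathcal M[\tilde\gamma](x_0).
\]
In particular, if $\mathcal M[\gamma]\le\mathcal M[\tilde\gamma]$ on $S^n$, then $\gamma\le\tilde\gamma$.
\end{lemma}

\begin{proof}
At $x_0$ we have $\rho>\tilde\rho$, $D\gamma=D\tilde\gamma$ and $D^2\gamma\le D^2\tilde\gamma$. Hence $\omega=\tilde\omega$, $G=\tilde G$ and
\begin{equation}\label{order}
B\ge\tilde B+(\cosh\rho-\cosh\tilde\rho)\,I .
\end{equation}
So $\sigma_k(B)>\sigma_k(\tilde B)$ by Lemma \ref{garding}(iv). Moreover $\phi\ge e^m\tilde\phi$, since $d(\log\phi)/d\gamma=\phi'\ge1$.
\end{proof}

\begin{theorem}\label{T2}
Let $1\le k\le n-1$, and let $\gamma$ be an admissible solution of \eqref{eqgamma}. Then
\begin{equation}\label{C1}
0<c_0\le\rho\le c_1,\qquad |D\gamma|\le c_2,
\end{equation}
where $c_0,c_1$ depend only on $n,k,\inf f,\sup f$, and $c_2=\max|D\log f|/(n-k)$.
\end{theorem}

\begin{proof}
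The geodesic sphere $\rho\equiv r$ is admissible and has
\begin{equation}\label{sphere}
\mathcal M=\binom nk\sinh^{n-k}r\,\cosh^k r .
\end{equation}
This increases from $0$ to $\infty$ with $r$. Let $c_0$ and $c_1$ be the radii at which it equals $\inf f$ and $\sup f$. Lemma \ref{compare} gives $c_0\le\rho\le c_1$.

Next take $x,y\in S^n$ at distance $\delta$, with $\gamma(x)>\gamma(y)$. Let $R$ be a rotation through the angle $\delta$ in a two-dimensional subspace containing $x$ and $y$, such that $Rx=y$. It moves every point of $S^n$ by at most $\delta$. The function $\tilde\gamma=\gamma\circ R$ is admissible, and $\mathcal M[\tilde\gamma]=f\circ R$. By Lemma \ref{compare},
\[
\gamma(x)-\gamma(y)\le\max(\gamma-\tilde\gamma)\le\frac{\max(\log f-\log f\circ R)}{n-k}\le c_2\delta. \qedhere
\]
\end{proof}

\section{$C^2$ estimate}

In this section $\nabla$, $\Delta$ and covariant derivatives written as subscripts refer to the induced metric on $M$. Put $\Phi=\cosh\rho$ and $|A|^2=\sum_i\kappa_i^2$. In $\mathbb H^{n+1}$ the gradient of $\Phi$ is $\phi\,\partial_\rho$, and its Hessian is $\Phi$ times the metric. By the Codazzi equation, $h_{ijm}$ is symmetric in all indices. In an orthonormal frame with $h_{ij}=\kappa_i\delta_{ij}$ at a given point, this gives the usual identities (see \cite{GL})
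\begin{equation}\label{geom}
\Phi_{ii}=\Phi-u\kappa_i,\qquad u_i=\kappa_i\Phi_i,\qquad
u_{ii}=\sum_m h_{iim}\Phi_m+\Phi\kappa_i-u\kappa_i^2 .
\end{equation}
The Ricci identity and the Gauss equation give
\begin{equation}\label{comm}
h_{mmii}=h_{iimm}+(\kappa_i\kappa_m-1)(\kappa_m-\kappa_i).
\end{equation}
Since $u=\phi/\omega$, equation \eqref{main} can be written on $M$ as
\begin{equation}\label{eqM}
F:=\sigma_k(\kappa)=u\psi,\qquad \psi(\rho,\theta)=\frac{f(\theta)}{\sinh^{n+1}\rho}.
\end{equation}

\begin{theorem}\label{T3}
Let $2\le k\le n$, and let $\gamma\in C^4(S^n)$ be an admissible solution of \eqref{eqgamma} satisfying \eqref{C1}. Then
\[
\max_M|A|+\|\gamma\|_{C^2(S^n)}\le C,
\]
where $C$ depends only on $n,k,c_0,c_1,c_2,\inf f$ and $\|f\|_{C^2}$.
\end{theorem}

\begin{proof}
All constants below depend only on the listed quantities. We have $H>0$ and $|A|^2=H^2-2\sigma_2\le H^2$. In view of \eqref{B}, it is enough to bound $H$ from above.

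By \eqref{C1}, the functions $u$, $\psi$ and $F$ lie between positive constants, and $\Phi+|\nabla\Phi|\le C$. The function $\log\psi$ is bounded in $C^2$ on the annulus $c_0\le\rho\le c_1$ of $\mathbb H^{n+1}$. Its restriction to $M$ therefore satisfies
\begin{equation}\label{psi}
|\nabla\log\psi|\le C,\qquad |\Delta\log\psi|\le C(1+H).
\end{equation}

Let $a=\frac12\min_M u$, and let $x_0$ be a maximum point of
\[
Q=\log H-\log(u-a)+2\Phi .
\]
Since $Q-\log H$ is bounded, it suffices to bound $H(x_0)$, and we may assume $H(x_0)\ge1$. We compute at $x_0$, in a frame which diagonalizes $h$, and write $Lv=\sum_i\sigma_k^{ii}v_{ii}$. Then $LQ\le0$, and $\nabla Q=0$ reads
\begin{equation}\label{crit}
t_i:=\frac{H_i}{H}=\frac{u_i}{u-a}-2\Phi_i .
\end{equation}
As $u_i=\kappa_i\Phi_i$, this implies
\begin{equation}\label{error}
\Big|\,t_i^2-\frac{u_i^2}{(u-a)^2}\Big|=4\Phi_i^2\,\Big|1-\frac{\kappa_i}{u-a}\Big|\le C(1+|\kappa_i|).
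\end{equation}

\medskip

{\it Step 1: a lower bound for $L\log H$.} By \eqref{comm} and \eqref{ident},
\[
LH=\sum_{i,m}\sigma_k^{ii}h_{iimm}+kF(|A|^2+n)-H\sum_i\sigma_k^{ii}\kappa_i^2-H\mathcal S .
\]
By \eqref{taylor}, we have $F_m=\sum_j\sigma_k^{jj}h_{jjm}$ and
\[
\sum_i\sigma_k^{ii}h_{iimm}=F_{mm}-\sum_{p\ne q}\sigma_{k-2}(\kappa|pq)h_{ppm}h_{qqm}
+\sum_{p\ne q}\sigma_{k-2}(\kappa|pq)h_{pqm}^2 .
\]
Apply Lemma \ref{concave} with $\xi_j=h_{jjm}$, so that $t=t_m$ and $w=F_m$. In the last sum, whose terms are nonnegative, keep only those with $p=m$. We get
\[
\sum_i\sigma_k^{ii}h_{iimm}\ge F(\log F)_{mm}+Ft_m^2+\sum_{q\ne m}\sigma_{k-2}(\kappa|mq)h_{mmq}^2 .
\]
Sum over $m$, and rename $(m,q)$ as $(j,i)$ in the last term. With
\[
T_i=\frac1H\sum_{j\ne i}\sigma_{k-2}(\kappa|ij)\,h_{jji}^2\ \ge0,
\]
the result is
\begin{equation}\label{logH}
\begin{split}
L\log H\ge{}&\frac FH\Big(\Delta\log F+\sum_i t_i^2+k|A|^2\Big)\\
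&-\mathcal S+\sum_i\big(T_i-\sigma_k^{ii}t_i^2-\sigma_k^{ii}\kappa_i^2\big).
\end{split}
\end{equation}

\medskip

{\it Step 2: the equation.} From \eqref{eqM}, \eqref{geom}, \eqref{psi} and \eqref{crit},
\begin{align*}
\Delta\log F&=\frac{\langle\nabla H,\nabla\Phi\rangle+\Phi H}{u}-|A|^2-\frac{|\nabla u|^2}{u^2}+\Delta\log\psi\\
&\ge\frac Hu\,\frac{\langle\nabla u,\nabla\Phi\rangle}{u-a}-|A|^2-\frac{|\nabla u|^2}{u^2}-CH .
\end{align*}
By \eqref{error}, $\sum_i t_i^2\ge|\nabla u|^2/u^2-CH$. Since $|A|^2\ge H^2/n$, it follows that
\begin{equation}\label{good}
\frac FH\Big(\Delta\log F+\sum_i t_i^2+k|A|^2\Big)\ge\frac{k-1}{n}FH+\frac Fu\,\frac{\langle\nabla u,\nabla\Phi\rangle}{u-a}-C .
\end{equation}
Using \eqref{geom}, \eqref{eqM} and \eqref{psi} again, and $\Phi\ge1$, we find
\begin{align*}
L\Phi&=\Phi\mathcal S-kuF\ge\mathcal S-C,\\
Lu&=\langle\nabla F,\nabla\Phi\rangle+k\Phi F-u\sum_i\sigma_k^{ii}\kappa_i^2
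\le\frac Fu\langle\nabla u,\nabla\Phi\rangle-u\sum_i\sigma_k^{ii}\kappa_i^2+C .
\end{align*}
Insert these two bounds, \eqref{logH} and \eqref{good} into
\[
0\ge LQ=L\log H-\frac{Lu}{u-a}+\sum_i\frac{\sigma_k^{ii}u_i^2}{(u-a)^2}+2L\Phi .
\]
The terms containing $\langle\nabla u,\nabla\Phi\rangle$ cancel, and we are left with
\begin{equation}\label{key}
0\ge\frac{k-1}{n}FH+\mathcal S-C+\sum_iE_i ,
\end{equation}
where
\[
E_i=T_i+\sigma_k^{ii}\Big(\frac{a\,\kappa_i^2}{u-a}+\frac{u_i^2}{(u-a)^2}-t_i^2\Big).
\]

\medskip

{\it Step 3: the terms $E_i$.} The ratio $a/(u-a)$ has a positive lower bound. So by \eqref{error} there is a constant $N$ such that $E_i\ge0$ whenever $|\kappa_i|\ge N$.

Suppose that $|\kappa_i|<N$. Then $u_i=\kappa_i\Phi_i$ is bounded, and hence so are $t_i$ and $F_i=\psi u_i+u\psi_i$. Lemma \ref{square}, with $\xi_j=h_{jji}$, $t=t_i$ and $w=F_i$, gives
\[
E_i\ge T_i-\sigma_k^{ii}t_i^2\ge-\frac{2t_iF_i+nN\mathcal S\,t_i^2}{H}\ge-\frac{C(1+\mathcal S)}{H}.
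\]
Thus \eqref{key} yields
\[
0\ge\frac{k-1}{n}FH+\Big(1-\frac CH\Big)\mathcal S-C .
\]
Either $H\le C$, or the middle term is nonnegative and $(k-1)FH\le nC$. In both cases $H(x_0)$ is bounded.
\end{proof}

{\it Remark.} For $k\ge2$ the same proof gives Lu's estimate \cite[Theorem 1.2]{Lu} for $F=u^p\psi$ with $p\le1$. Indeed, we still have $\sum_i t_i^2\ge p|\nabla u|^2/u^2-CH$. In Step 2, $k-1$ becomes $k-p$, and the coefficient $F/u$ of the two cancelling terms becomes $pF/u$.

\section{Existence and uniqueness}

Besides Schauder theory, we use two standard interior estimates in coordinate charts of $S^n$. In each, the exponent $\alpha_0\in(0,1)$ and the bound depend only on $n$, the charts, the ellipticity constants and the quantities named.

\begin{enumerate}
\item[(a)] (Evans-Krylov; \cite[Theorem 17.14]{GT}.) Let $v\in C^4$ solve an equation $P(x,v,Dv,D^2v)=0$ which is uniformly elliptic along $v$ and concave in $D^2v$. Then $v$ is bounded in $C^{2,\alpha_0}$ in terms of $\|v\|_{C^2}$ and the first and second derivatives of $P$.
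\item[(b)] (Ladyzhenskaya-Ural'tseva; \cite[Theorem 13.6]{GT}.) Let $v\in C^2$ solve an equation $a^{ij}(x,Dv)v_{ij}=b(x,v,Dv)$ which is uniformly elliptic along $v$. Then $v$ is bounded in $C^{1,\alpha_0}$ in terms of $\|v\|_{C^1}$, $\|a^{ij}\|_{C^1}$ and $\|b\|_{C^0}$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T1}]
Uniqueness is immediate from Lemma \ref{compare}. We prove the estimate and the existence first for smooth $f$.

\medskip

{\bf (1)} {\it Higher estimates.} Let $\gamma\in C^{2,\alpha}$ be an admissible solution of \eqref{eqgamma}. It is smooth by elliptic regularity \cite[Lemma 17.16]{GT}, and it satisfies \eqref{C1}.

If $k\ge2$, then $B$ is bounded by Theorem \ref{T3}, and $\sigma_k(B)$ has a positive lower bound by \eqref{eqgamma}. By Lemma \ref{garding}(i), $B$ stays in a fixed compact subset of $\Gamma_k$. By Lemma \ref{garding}(iv), the equation
\[
\sigma_k^{1/k}(B)=(f\phi^{k-n}\omega^{k-1})^{1/k}
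\]
for the unknown $-\gamma$ is then uniformly elliptic and concave in the second derivatives. So (a) bounds $\gamma$ in $C^{2,\alpha_0}$.

If $k=1$, equation \eqref{eqgamma} is
\[
\sum_{i,j}\Big(\delta_{ij}-\frac{\gamma_i\gamma_j}{\omega^2}\Big)\gamma_{ij}=n\phi'-f\phi^{1-n}.
\]
It is uniformly elliptic by \eqref{C1}, so (b) and the Schauder estimate again bound $\gamma$ in $C^{2,\alpha_0}$.

In both cases, the Schauder estimate for the once differentiated equation bounds $\gamma$ in $C^{3,\alpha_0}$. A second application bounds it in $C^{3,\alpha}$. These two steps use only H\"older norms of $f$ and $Df$. Since $c_0\le\rho\le c_1$, we obtain
\begin{equation}\label{C3}
\|\gamma\|_{C^{3,\alpha}}+\|\rho\|_{C^{3,\alpha}}\le C,
\end{equation}
where $C$ depends only on $n,k,\alpha$, a positive lower bound for $f$ and an upper bound for $\|f\|_{C^2}$.

\medskip

{\bf (2)} {\it The continuity method.} Put $f_s=(1-s)\inf f+sf$. Let $J$ be the set of $s\in[0,1]$ for which $\mathcal M[\gamma]=f_s$ has an admissible solution in $C^{2,\alpha}$. By \eqref{sphere}, $0\in J$.

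The bounds \eqref{C1} and \eqref{C3} are uniform in $s$. A $C^2$ limit of admissible solutions has $B\in\overline{\Gamma}_k$ and $\sigma_k(B)>0$, so it is admissible. Hence $J$ is closed.

The linearization of $\mathcal M$ at an admissible solution has the form
\[
v\mapsto-\sum_{i,j}a^{ij}v_{ij}+\sum_ib^iv_i+cv .
\]
Let $\dot\sigma_k$ be the positive definite matrix $(\partial\sigma_k/\partial B_{ij})$. Since $d\phi/d\gamma=\phi\phi'$ and $d\phi'/d\gamma=\phi^2$, we have
\begin{align*}
(a^{ij})&=\phi^{n-k}\omega^{1-k}\,G\dot\sigma_kG>0,\\
c&=(n-k)\phi'\mathcal M[\gamma]+\phi^{n-k+2}\omega^{1-k}\operatorname{tr}\dot\sigma_k>0 .
\end{align*}
By the maximum principle and Schauder theory, the linearization is an isomorphism from $C^{2,\alpha}(S^n)$ to $C^{\alpha}(S^n)$. Admissibility is an open condition, so $J$ is open by the inverse function theorem. Therefore $1\in J$.

\medskip

{\bf (3)} {\it Approximation.} For a positive $f\in C^2$, choose smooth positive functions converging to $f$ in $C^2$. The corresponding solutions satisfy \eqref{C1} and \eqref{C3} uniformly. A subsequence converges in $C^3$ to a solution of \eqref{eqgamma}. The limit is admissible as in (2), and it inherits \eqref{C3}.
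\end{proof}

\medskip

{\bf The $0$-th curvature measure.} When $k=n$, only the proof of \eqref{C1} has to be changed.

\begin{theorem}[Yang \cite{Yang}]\label{T4}
The conclusions of Theorem \ref{T1} also hold for $k=n$, provided that $\inf f>1$.
\end{theorem}

\begin{proof}
Now \eqref{sphere} increases from $1$ to $\infty$, so $c_0\le\rho\le c_1$ follows as before. For the gradient, take $\delta$, $R$ and $\tilde\gamma=\gamma\circ R$ as in the proof of Theorem \ref{T2}, and let $m=\max(\gamma-\tilde\gamma)>0$. The function $\sigma_n^{1/n}$ is concave and homogeneous of degree one on $\Gamma_n$, hence superadditive. At a point where $m$ is attained, \eqref{eqgamma} and \eqref{order} therefore give
\[
\omega^{\frac{n-1}n}\big(f^{1/n}-(f\circ R)^{1/n}\big)\ge\cosh\rho-\cosh\tilde\rho\ge m\sinh^2c_0 .
\]
With $\Lambda=\max|D\gamma|$, we get
\[
\gamma(x)-\gamma(y)\le m\le C(1+\Lambda)^{\frac{n-1}n}\delta .
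\]
Hence $\Lambda\le C(1+\Lambda)^{\frac{n-1}n}$, which bounds $\Lambda$. This proves \eqref{C1}.

Lemma \ref{compare}, Theorem \ref{T3} and the inequality $c>0$ all hold for $k=n$. The functions $f_s$, and all sufficiently close approximations of $f$, stay bounded below by a constant greater than $1$. So the proof of Theorem \ref{T1} applies.
\end{proof}

\end{document}
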